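\documentclass[11pt,oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\LL}{\mathbb{L}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[The Sinkhorn algorithm and parabolic optimal transport]{The Sinkhorn algorithm and parabolic optimal transport on the torus: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berman proved that the Sinkhorn algorithm on the flat torus, with mesh size and regularization parameter $1/k$, follows a parabolic Monge--Amp\`ere equation up to an error $Cm/k^{2}$ after $m$ iterations, where $C$ is independent of time. We give a short proof under the same hypotheses. The non-linear estimates for the equation come from one matrix identity and the maximum principle, applied first at one point and then at two points. Neither the Krylov--Safonov theory nor the Evans--Krylov theorem is used. The expansion of one Sinkhorn step is reduced to Poisson summation for a Gaussian. The proof also shows that the mesh size can be increased to the order $(k\log k)^{-1/2}$ with no further regularity of the data.
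\end{abstract}

\maketitle

\section{Introduction}

The Sinkhorn algorithm \cite{Si} is a standard way of computing approximate solutions of optimal transport problems \cite{Cu,Pe}. In practice the regularization parameter and the mesh size are both small, and the number of iterations is large. Berman \cite{Be} identified the joint limit: the iterates follow the parabolic optimal transport equation studied in \cite{SS,Ki,KSW}. On the torus his error estimate holds with one constant for all times, and this gives a quantitative approximation of the optimal transport potential.

The purpose of this paper is to prove that theorem by simpler means. The proof includes the long-time existence of the flow and all the uniform bounds on it. From the theory of parabolic equations we quote only short-time existence and the linear Schauder estimate.

\subsection{Background and setup}

\subsubsection{Optimal transport on the torus}

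Let $T^{n}=\R^{n}/\Z^{n}$ and $c(x,y)=d_{T^{n}}(x,y)^{2}/2$. Functions on $T^{n}$ are regarded as periodic functions on $\R^{n}$. Fix probability measures
\[
\mu=e^{-f}dx,\qquad\nu=e^{-g}dx
\]
on $T^{n}$. A function $u\in C^{2}(T^{n})$ is \emph{strictly quasi-convex} if $I+\nabla^{2}u>0$. For such $u$ set
\[
D(u)(x):=\log\det\bigl(I+\nabla^{2}u(x)\bigr)-g\bigl(x+\nabla u(x)\bigr)+f(x).
\]
If $D(u)=0$, then $x+\nabla u(x)$ is the optimal map from $\mu$ to $\nu$ \cite{CE}, and $u$ is called an optimal transport potential. The parabolic optimal transport equation is
\begin{equation}\label{eq:pde}
\partial_{t}u_{t}=D(u_{t}),\qquad u_{t}|_{t=0}=u_{0}.
\end{equation}
A \emph{solution} is required to be $C^{1}$ in $t$, $C^{2}$ in $x$ and strictly quasi-convex at each time. We write $\dot u=\partial_{t}u$.

\subsubsection{The Sinkhorn iteration}

Given positive integers $k$ and $\ell$, let $\Lambda=(\ell^{-1}\Z/\Z)^{n}$ be the grid with $N=\ell^{n}$ points. Let $p$ and $q$ be the probability vectors on $\Lambda$ proportional to $e^{-f}$ and $e^{-g}$, and let $K$ be the symmetric matrix $(e^{-kc(x,y)})_{x,y\in\Lambda}$. The Sinkhorn iteration is
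\[
b(m)=q/Ka(m),\qquad a(m+1)=p/Kb(m),
\]
with componentwise division. We start it at $a(0)=pe^{-ku_{0}}$. In the variable $u_{m}^{(k)}=-k^{-1}\log(a(m)/p)$ it becomes
\[
u_{m+1}^{(k)}=Su_{m}^{(k)},\qquad u_{0}^{(k)}=u_{0},\qquad S:=T_{\nu}\circ T_{\mu},
\]
where
\begin{equation}\label{eq:T}
T_{\mu}u(y):=\frac1k\log\sum_{x\in\Lambda}e^{-k(c(x,y)+u(x))}p(x),\qquad
T_{\nu}v(x):=\frac1k\log\sum_{y\in\Lambda}e^{-k(c(x,y)+v(y))}q(y).
\end{equation}
These formulas use only the values of $u$ and $v$ on $\Lambda$, but they define functions on all of $T^{n}$. For $m\geq1$ this is the canonical extension of $u_{m}^{(k)}$ used in \cite{Be}.

\subsection{Main results in the torus setting}

Throughout, $0<\alpha<1$, $f,g\in C^{2,\alpha}(T^{n})$, and $u_{0}\in C^{4,\alpha}(T^{n})$ is strictly quasi-convex; for example $u_{0}=0$. By \emph{the data} we mean $n$, $\alpha$, upper bounds on the norms of $f,g,u_{0}$ in these spaces, and a positive lower bound on $I+\nabla^{2}u_{0}$.

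\begin{thm}\label{thm:main}
Equation \eqref{eq:pde} has a unique solution $u_{t}$, $t\geq0$, and $u_{t}\in C^{4}(T^{n})$. There are constants $B$ and $C$, depending only on the data, with the following property. If $\ell=k$, or more generally if
\begin{equation}\label{eq:grid}
\ell\geq\min\bigl\{k,\,B\sqrt{k\log k}\bigr\},
\end{equation}
then for all positive integers $m$
\begin{equation}\label{eq:main}
\sup_{T^{n}}\bigl|u_{m}^{(k)}-u_{m/k}\bigr|\leq C\,\frac{m}{k}\,k^{-1}.
\end{equation}
In particular, $u_{m_{k}}^{(k)}\to u_{t}$ uniformly whenever $k\to\infty$ and $m_{k}/k\to t$.
\end{thm}

The case $\ell=k$ is \cite[Theorem 1.2]{Be}. Coarser grids, with $\ell$ of order $k^{1/2+\delta}$ for any $\delta>0$, are treated in \cite[Section 5.4]{Be} for $C^{\infty}$ data. We also recover the approximation of the potential in \cite[Corollary 1.3]{Be}.

\begin{cor}\label{cor:main}
As $t\to\infty$, $u_{t}$ converges exponentially to an optimal transport potential $u_{\infty}$. There is a constant $A_{0}$ such that, if $A\geq A_{0}$, $k\geq2$, \eqref{eq:grid} holds and $m_{k}=\lfloor Ak\log k\rfloor$, then
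\[
\sup_{T^{n}}\bigl|u_{m_{k}}^{(k)}-u_{\infty}\bigr|\leq C_{A}\,k^{-1}\log k.
\]
\end{cor}

We work only on the torus and do not address the extensions to other manifolds in \cite{Be}.

\subsection{Relation to previous results}

\subsubsection{Comparison with the original proof}

We keep the outer argument of \cite{Be}, which is the usual one for monotone schemes (compare \cite{BS}): $S$ does not increase sup-distances, so it suffices to estimate one step along the exact solution. The work lies in two inputs, and we prove both differently.

The first input is a time-independent $C^{4}$-bound on $u_{t}$. In \cite[Appendix B]{Be} the upper bound on the Hessian rests on a computation from \cite{Ki}, and the lower bound is a separate step. H\"older continuity of the Hessian is then quoted from the regularity theory of fully non-linear parabolic equations. Here all three follow from the evolution equation of $H=I+\nabla^{2}u$. The maximum principle for $\tr(H+H^{-1})$ gives both bounds at once. The maximum principle in two points gives
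\[
|H(x)-H(x')|^{4}\leq C\,(x-x')\cdot(y-y'),\qquad y=x+\nabla u(x),\quad y'=x'+\nabla u(x').
\]
This is the main new step, and its proof consists of completing a square.

The second input is the asymptotics of the sums \eqref{eq:T}. In \cite[Appendix A]{Be} the sum is localized, compared with an integral and then expanded. We expand the summand first. Uniform convexity makes the expansion valid on all of $\R^{n}$, so nothing is localized, and the cut locus is absorbed in the remainder. What is left to sum is an explicit Gaussian. Its lattice sum is very close to its integral by Poisson summation, a classical fact (see \cite{TW}), and this accounts for the range \eqref{eq:grid}.

The Laplace method also underlies the account of the limit in \cite[Section 9.7]{Pe}. Convergence of the marginals, in the setting without a grid, is studied in \cite{DKPS} under regularity assumptions on the flow. The dissipation argument for Corollary \ref{cor:main} is an $L^{2}$-version of the entropy argument given there. It takes the place of the Li--Yau inequality used in \cite{KSW,Be}.

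\subsubsection{Maximum principles for Monge--Amp\`ere equations}

Our $C^{2}$-estimate is a variant of those of Pogorelov \cite{Po} and Yau \cite{Ya}. The two-point estimate can be viewed as a finite-difference analog of Calabi's third order estimate \cite{Ca}; it needs only two derivatives of $f$ and $g$. Its ingredients have the following sources. Doubling the variables with a degenerate coupled operator is the method of \cite{IL} (see also \cite{An}). The quantity $\tr(HH'^{-1}+H'H^{-1})-2n$ is Donaldson's substitute for the distance between two Hermitian metrics, which he showed to be a subsolution along his heat flow \cite{Do}. The quantity $(x-x')\cdot(y-y')$ is the squared distance in the pseudo-metric of Kim and McCann \cite{KM}, and Shankar and Yuan \cite{SY} use it in a doubling inequality for the Hessian. A three-point maximum principle has recently been used for interior $C^{2}$-estimates in \cite{HLT}. We have not seen the combination in Lemma \ref{lem:holder} elsewhere.

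\subsection{Organization}

Section \ref{sec:prelim} collects elementary facts and states the two quoted results. In Section \ref{sec:conv} the theorem and its corollary are deduced from the two inputs, which are proved in Appendices \ref{app:A} and \ref{app:B}.

\section{General setup and preliminaries}\label{sec:prelim}

We denote the sup-norm by $\|\cdot\|$ and the Euclidean norm of a vector, matrix or tensor by $|\cdot|$. The value of a constant $C$ may change from line to line.

\subsection{Quasi-convex functions and the $c$-Legendre transform}

For $M\geq1$ let $\cH_{M}$ be the set of $u\in C^{4}(T^{n})$ such that $I+\nabla^{2}u\geq M^{-1}I$ and $|\nabla^{j}u|\leq M$ for $1\leq j\leq4$.

\begin{lem}\label{lem:legendre}
Let $u\in C^{2}(T^{n})$ and assume that $H:=I+\nabla^{2}u\geq\lambda I$ with $\lambda>0$.
\begin{enumerate}
\item $|\partial_{i}u|\leq(1-\lambda)/2$ for each $i$.
\item The map $x\mapsto y_{x}:=x+\nabla u(x)$ is a diffeomorphism of $\R^{n}$ commuting with integer translations. Denote its inverse by $y\mapsto x_{y}$. The periodic function $u^{c}(y):=-u(x_{y})-|x_{y}-y|^{2}/2$ satisfies
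\[
y+\nabla u^{c}(y)=x_{y},\qquad I+\nabla^{2}u^{c}(y)=H(x_{y})^{-1},\qquad(u^{c})^{c}=u.
\]
\item If $u\in\cH_{M}$, then $u^{c}\in\cH_{M'}$ with $M'=M'(n,M)$.
\end{enumerate}
\end{lem}

\begin{proof}
Set $\phi=u+|x|^{2}/2$. By periodicity of $u$ and convexity of $\phi$,
\[
\pm x_{i}+\tfrac12=\phi(x\pm e_{i})-\phi(x)\geq\pm(x_{i}+\partial_{i}u(x))+\tfrac{\lambda}{2},
\]
which is (1). For each $y$ the uniformly convex function $\phi(x)-x\cdot y$ has exactly one critical point. Hence $\nabla\phi$ is bijective, and its inverse has differential $H(x_{y})^{-1}$. Differentiating the definition of $u^{c}$ gives $\nabla u^{c}(y)=x_{y}-y$, and (2) follows. Differentiating the formula for $\nabla^{2}u^{c}$ twice gives (3).
\end{proof}

\subsection{The log Sinkhorn operator}

\begin{lem}\label{lem:contr}
Each of $T_{\mu}$, $T_{\nu}$ and $S$ is $1$-Lipschitz for the sup-norm. Moreover, $\|Su-u\|\leq\max u-\min u+n/8$.
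\end{lem}

\begin{proof}
The operators $T_{\mu}$ and $T_{\nu}$ reverse the order, and adding a constant to the argument subtracts it from the value. This proves the first claim. Since $0\leq c\leq n/8$, we have $\|S0\|\leq n/8$. Thus $\min u-n/8\leq Su\leq\max u+n/8$.
\end{proof}

\subsection{Two standard facts on parabolic equations}

For $0<\beta<1$ let $|w|_{\beta}$ be the H\"older norm on $T^{n}\times[0,t_{0}]$ with exponent $\beta$ in $x$ and $\beta/2$ in $t$. Set $|w|_{2+\beta}=|\partial_{t}w|_{\beta}+\sum_{j\leq2}|\nabla^{j}w|_{\beta}$.

\begin{itemize}
\item[(P1)] \emph{Short-time existence} \cite[Chapter 8]{Lu}, \cite{Ba}. Let $F(x,\nabla u,\nabla^{2}u)$ be a smooth second order operator on $T^{n}$ whose linearization at $u_{0}\in C^{\infty}(T^{n})$ has positive definite leading coefficients. Then $\partial_{t}u=F(x,\nabla u,\nabla^{2}u)$ has a smooth solution with initial value $u_{0}$ on some interval $[0,t_{0}]$, $t_{0}>0$.
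\item[(P2)] \emph{The linear Schauder estimate} \cite[Chapter IV]{LSU}, \cite[Chapters 8--9]{Kr}. Let $L=a^{ij}\partial_{i}\partial_{j}+b^{i}\partial_{i}-\partial_{t}$, where $(a^{ij})\geq M^{-1}I$ and $|a^{ij}|_{\beta},|b^{i}|_{\beta}\leq M$. Then every smooth $w$ satisfies
\[
|w|_{2+\beta}\leq C(n,\beta,M)\bigl(|Lw|_{\beta}+\sup|w|+\|w(\cdot,0)\|_{C^{2,\beta}}\bigr).
\]
Since $\sup|w|$ appears on the right, the estimate is local in time and the constant does not depend on $t_{0}$.
\end{itemize}

\section{Convergence of the iteration towards the parabolic equation}\label{sec:conv}

\subsection{Proof of Theorem \ref{thm:main}}

We begin with the asymptotics of half a Sinkhorn step, proved in Appendix \ref{app:A}. Set $\gamma_{k}=\frac n2\log(2\pi/k)$.

\begin{lem}\label{lem:half}
There are constants $B,k_{0},C$, depending only on $n$ and $M$, such that the following holds. If $u\in\cH_{M}$, $\|h\|_{C^{2}(T^{n})}\leq M$, $k\geq k_{0}$ and $\ell\geq B\sqrt{k\log k}$, then for every $y$
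\[
\log\frac1N\sum_{x\in\Lambda}e^{-k(c(x,y)+u(x))-h(x)}
=ku^{c}(y)-h(x_{y})-\tfrac12\log\det H(x_{y})+\gamma_{k}+\epsilon,\qquad|\epsilon|\leq C/k.
\]
\end{lem}

Two applications of the lemma give a full step.

\begin{prop}\label{prop:step}
There are constants $B$ and $C$, depending only on $n$, $M$ and the $C^{2}$-norms of $f$ and $g$, such that \eqref{eq:grid} implies
\[
\bigl\|Su-u-k^{-1}D(u)\bigr\|\leq Ck^{-2}\qquad\text{for all }u\in\cH_{M}.
\]
\end{prop}

\begin{proof}
For bounded $k$ this follows from Lemma \ref{lem:contr}. We may therefore assume that $k$ is large, and then \eqref{eq:grid} means $\ell\geq B\sqrt{k\log k}$. Taylor expansion on the cubes of side $1/\ell$ centered at the grid points gives
\[
\frac1N\sum_{\Lambda}e^{-f}=1+O(\ell^{-2})=1+O(k^{-1}),
\]
and likewise for $g$. Hence Lemma \ref{lem:half}, applied to $(u,f)$, yields
\[
kT_{\mu}u=ku^{c}+h+\gamma_{k}+O(k^{-1}),\qquad h(y):=-f(x_{y})-\tfrac12\log\det H(x_{y}).
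\]
Inserting this in $T_{\nu}$ we get
\[
kSu(x)=\log\frac1N\sum_{y\in\Lambda}e^{-k(c(x,y)+u^{c}(y))-h(y)-g(y)}-\gamma_{k}+O(k^{-1}).
\]
By Lemma \ref{lem:legendre}, $u^{c}\in\cH_{M'}$ and $h+g$ is bounded in $C^{2}$. So Lemma \ref{lem:half} applies to $(u^{c},h+g)$, after increasing $B$ and $k_{0}$. The point paired with $x$ is now $y_{x}$, and $I+\nabla^{2}u^{c}(y_{x})=H(x)^{-1}$. Therefore
\begin{align*}
kSu(x)&=ku(x)-h(y_{x})-g(y_{x})+\tfrac12\log\det H(x)+O(k^{-1})\\
&=ku(x)+D(u)(x)+O(k^{-1}).\qedhere
\end{align*}
\end{proof}

The next proposition is proved in Appendix \ref{app:B}.

\begin{prop}\label{prop:pde}
Equation \eqref{eq:pde} has a unique solution on $[0,\infty)$. The derivatives $\nabla\dot u$, $\nabla^{2}\dot u$ and $\ddot u$ exist and are continuous. There is a constant $M$, depending only on the data, such that $u_{t}\in\cH_{M}$ and $|\dot u_{t}|+|\ddot u_{t}|\leq M$ for all $t\geq0$.
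\end{prop}

\subsubsection{Conclusion of the proof}

By Proposition \ref{prop:pde}, $u_{t+1/k}=u_{t}+k^{-1}D(u_{t})+O(k^{-2})$. By Proposition \ref{prop:step}, $Su_{t}$ has the same expansion. Thus $\|Su_{t}-u_{t+1/k}\|\leq Ck^{-2}$ for all $t\geq0$, with $C$ depending only on the data. Lemma \ref{lem:contr} now gives
\[
\|u_{m+1}^{(k)}-u_{(m+1)/k}\|\leq\|Su_{m}^{(k)}-Su_{m/k}\|+Ck^{-2}\leq\|u_{m}^{(k)}-u_{m/k}\|+Ck^{-2}.
\]
Summing over $m$ proves \eqref{eq:main}. The last assertion of the theorem follows because $|\dot u|\leq M$.\qed

\subsection{Proof of Corollary \ref{cor:main}}

Write $y=x+\nabla u_{t}(x)$ and $\rho=e^{\dot u}=e^{f-g(y)}\det H$. A change of variables shows that $\int\rho\,d\mu=1$. Differentiating \eqref{eq:pde} in $t$ gives $\ddot u=\tr(H^{-1}\nabla^{2}\dot u)-\nabla g(y)\cdot\nabla\dot u$. Since the cofactor matrix of $H$ is divergence free, this can be written as
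\[
e^{-f}\partial_{t}\rho=\dv\bigl(e^{-g(y)}(\det H)H^{-1}\nabla\dot u\bigr)=\dv\bigl(e^{-f}H^{-1}\nabla\rho\bigr).
\]
By the bound on $H$ and the Poincar\'e inequality,
\[
\frac{d}{dt}\int(\rho-1)^{2}d\mu=-2\int H^{-1}\nabla\rho\cdot\nabla\rho\,d\mu\leq-\frac1C\int(\rho-1)^{2}d\mu.
\]
The functions $\rho$ are uniformly Lipschitz in $x$ and bounded away from $0$ and $\infty$. Hence $\|\rho-1\|^{n+2}\leq C\int(\rho-1)^{2}d\mu$, and so $\|\dot u_{t}\|\leq Ce^{-t/A_{0}}$ for some $A_{0}$. It follows that $\|u_{t}-u_{\infty}\|\leq Ce^{-t/A_{0}}$ for some function $u_{\infty}$. Since $u_{t}\in\cH_{M}$, the convergence holds in $C^{2}$, the limit is strictly quasi-convex, and $D(u_{\infty})=0$. Taking $t=m_{k}/k$ and adding \eqref{eq:main} finishes the proof.\qed

\appendix

\section{Proof of Lemma \ref{lem:half} (half a Sinkhorn step)}\label{app:A}

Fix $y\in\R^{n}$ and put $x_{0}=x_{y}$, $s=k^{-1/2}$ and $\delta=\sqrt k/\ell$. We take $B\geq1$ and $k_{0}\geq3$, so that $\delta\leq1$. Represent the points of $\Lambda$ in the cube $Q=y+[-\frac12,\frac12)^{n}$, on which $c(x,y)=|x-y|^{2}/2$. Write $x=x_{0}+sz$, so that $z$ runs through a translate $\Gamma$ of $\delta\Z^{n}$. Define
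\[
W(\sigma,z):=\int_{0}^{1}(1-\theta)\,H(x_{0}+\theta\sigma z)z\cdot z\,d\theta+h(x_{0}+\sigma z).
\]
The function $|x-y|^{2}/2+u(x)+u^{c}(y)$ vanishes at $x_{0}$ together with its gradient, and its Hessian is $H$. By Taylor's formula it follows that
\begin{equation}\label{eq:J}
J:=\frac{k^{n/2}}{N}\sum_{x\in\Lambda}e^{-k(c(x,y)+u(x)+u^{c}(y))-h(x)}=\delta^{n}\sum_{z\in\Gamma}1_{Q}(x_{0}+sz)\,e^{-W(s,z)}.
\end{equation}

\emph{Step 1: Expansion of the summand.} For all $\sigma$ and $z$,
\[
W\geq\frac{|z|^{2}}{2M}-M,\qquad|\partial_{\sigma}W|\leq C(1+|z|)^{3},\qquad|\partial_{\sigma}^{2}W|\leq C(1+|z|)^{4}.
\]
Hence $|\partial_{\sigma}^{2}e^{-W}|\leq Ce^{-|z|^{2}/4M}$. Moreover, $x_{0}-y=-\nabla u(x_{0})$, so Lemma \ref{lem:legendre}(1) shows that $x_{0}$ has distance at least $1/2M$ from the complement of $Q$. Thus $1-1_{Q}(x_{0}+sz)\leq4M^{2}s^{2}|z|^{2}$. Expanding in $\sigma$ at $0$, we obtain for all $z\in\R^{n}$
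\begin{equation}\label{eq:pointwise}
\bigl|1_{Q}(x_{0}+sz)e^{-W(s,z)}-F(z)\bigr|\leq Cs^{2}e^{-|z|^{2}/4M},\qquad F(z):=e^{-h(x_{0})-\frac12H(x_{0})z\cdot z}\bigl(1-sP(z)\bigr).
\end{equation}
Here $P(z)=\partial_{\sigma}W(0,z)=\frac16\nabla^{3}u(x_{0})[z,z,z]+\nabla h(x_{0})\cdot z$ is an odd polynomial with bounded coefficients.

\emph{Step 2: Summation.} Since $\delta\leq1$, we have $\delta^{n}\sum_{\Gamma}e^{-|z|^{2}/4M}\leq C$. So \eqref{eq:J} and \eqref{eq:pointwise} give $J=\delta^{n}\sum_{\Gamma}F+O(k^{-1})$. The Fourier transform $\hat F(\xi)=\int F(z)e^{-2\pi i\xi\cdot z}dz$ is again a Gaussian times a polynomial of degree at most three. Hence $|\hat F(\xi)|\leq Ce^{-|\xi|^{2}/C}$. By the Poisson summation formula,
\[
\Bigl|\delta^{n}\sum_{\Gamma}F-\int F\,dz\Bigr|\leq\sum_{\xi\in\Z^{n}\setminus\{0\}}|\hat F(\xi/\delta)|\leq Ce^{-1/(C\delta^{2})}.
\]
The constant does not depend on $B$, and $\delta^{-2}\geq B^{2}\log k$. So the right-hand side is at most $C/k$ once $B$ is large. Finally, $P$ is odd and does not contribute to $\int F$. Thus
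\[
J=(2\pi)^{n/2}e^{-h(x_{0})}\det H(x_{0})^{-1/2}+O(k^{-1}).
\]
The main term is bounded below by a positive constant, so for $k\geq k_{0}$ we can take logarithms.\qed

\section{Proof of Proposition \ref{prop:pde} (the parabolic equation on the torus)}\label{app:B}

Until the last step we assume that $f,g,u_{0}$ are smooth and that $u$ is a smooth solution on $T^{n}\times[0,t_{0}]$. Unless stated otherwise, constants depend only on the data, and in particular not on $t_{0}$. The normalization of $\mu$ and $\nu$ plays no role in this appendix.

\subsection{The evolution of the Hessian}

Set $y=x+\nabla u$, $H=I+\nabla^{2}u$, $(H^{ij})=H^{-1}$ and, summing over repeated coordinate indices,
\[
\cL:=H^{ij}\partial_{i}\partial_{j}-\nabla g(y)\cdot\nabla-\partial_{t}.
\]
We let $\cL$ act entrywise on vectors and matrices. Differentiating \eqref{eq:pde} once and twice in $x$ gives
\begin{gather}
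\cL x=-\nabla g(y),\qquad\cL y=-\nabla f(x),\label{eq:Lxy}\\
\cL H=H^{ij}(\partial_{i}H)H^{-1}(\partial_{j}H)+R,\qquad R:=H\,\nabla^{2}g(y)\,H-\nabla^{2}f(x).\label{eq:LH}
\end{gather}
The first formula in \eqref{eq:Lxy} is just the definition of $\cL$. In \eqref{eq:LH} we used the symmetry of $\nabla^{3}u$ to write $\tr(H^{-1}\partial_{a}H\,H^{-1}\partial_{b}H)$ as the $(a,b)$ entry of the first term.

At a given point, let $v_{1},\dots,v_{n}$ be any basis that is orthonormal for the scalar product defined by $H$. Regard the $v_{r}$ as constant vectors and put $\nabla_{r}=v_{r}\cdot\nabla$ and $X_{r}=H^{-1}\nabla_{r}H$. Then $\sum_{r}v_{r}v_{r}^{T}=H^{-1}$, so the second order part of $\cL$ at that point is $\sum_{r}\nabla_{r}^{2}$. We obtain
\begin{equation}\label{eq:key}
\begin{aligned}
\nabla_{r}H&=HX_{r}=X_{r}^{T}H,&\cL H&=\sum_{r}X_{r}^{T}HX_{r}+R,\\
\nabla_{r}(H^{-1})&=-X_{r}H^{-1},&\qquad\cL(H^{-1})&=\sum_{r}X_{r}H^{-1}X_{r}^{T}-H^{-1}RH^{-1}.
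\end{aligned}
\end{equation}
The last formula follows by applying to $HH^{-1}=I$ the product rule
\[
\cL(UV)=(\cL U)V+U\cL V+2\sum_{r}\nabla_{r}U\,\nabla_{r}V.
\]

\subsection{The $C^{2}$-estimate}

\begin{lem}\label{lem:C2}
$C^{-1}I\leq H\leq CI$.
\end{lem}

\begin{proof}
We bound $\tau:=\tr(H+H^{-1})\geq2n$. Put $\omega_{r}=|H^{1/2}X_{r}|^{2}+|X_{r}H^{-1/2}|^{2}$. By \eqref{eq:key} and the Cauchy--Schwarz inequality,
\[
\cL\tau\geq\sum_{r}\omega_{r}-C_{1}\tau^{2},\qquad(\nabla_{r}\tau)^{2}=\bigl(\tr(HX_{r})-\tr(X_{r}H^{-1})\bigr)^{2}\leq\tau\,\omega_{r},
\]
for some $C_{1}\geq1$. Hence $\cL\log\tau\geq-C_{1}\tau$. Next, $\nabla u=y-x$ is bounded by Lemma \ref{lem:legendre}(1), and $\cL\nabla u$ is bounded by \eqref{eq:Lxy}. So
\[
\cL|\nabla u|^{2}\geq2\sum_{r}|(H-I)v_{r}|^{2}-C=2(\tau-2n)-C.
\]
Therefore $\Phi:=\log\tau+C_{1}|\nabla u|^{2}$ satisfies $\cL\Phi\geq C_{1}\tau-C$. At a maximum point of $\Phi$, either $t=0$ or $\cL\Phi\leq0$. In both cases $\tau\leq C$ there. Thus $\Phi\leq C$ everywhere.
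\end{proof}

\subsection{The $C^{2,1/2}$-estimate}

\begin{lem}\label{lem:holder}
$|H(x,t)-H(x',t)|\leq C|x-x'|^{1/2}$.
\end{lem}

\begin{proof}
A prime will denote evaluation at $(x',t)$. On $\R^{n}\times\R^{n}\times[0,t_{0}]$ consider
\begin{align*}
E&:=\tr(HH'^{-1})+\tr(H'H^{-1})-2n=|H^{-1/2}(H-H')H'^{-1/2}|^{2},\\
G&:=(x-x')\cdot(y-y').
\end{align*}
By Lemma \ref{lem:C2}, $E$ is bounded and comparable to $|H-H'|^{2}$, while $G$ is comparable to both $|x-x'|^{2}$ and $|y-y'|^{2}$. It is enough to show that $E^{2}\leq AG$ for a large constant $A$.

Fix a point $(x,x',t)$. Choose the basis $v_{r}$ orthonormal for $H$ and orthogonal for $H'$, and define $\kappa_{r}>0$ by $H'v_{r}\cdot v_{r}=\kappa_{r}^{2}$. Then $v_{r}':=v_{r}/\kappa_{r}$ is an orthonormal basis for $H'$, and we use it to define $X_{r}'$. The $\kappa_{r}^{2}$ are the eigenvalues of $H^{-1}H'$. Hence they lie in $[C^{-1},C]$ and $E=\sum_{r}(\kappa_{r}-\kappa_{r}^{-1})^{2}$. Freezing the coefficients at the fixed point, set
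\[
\LL:=\sum_{r}(v_{r}\cdot\nabla_{x}+v_{r}'\cdot\nabla_{x'})^{2}-\nabla g(y)\cdot\nabla_{x}-\nabla g(y')\cdot\nabla_{x'}-\partial_{t}.
\]
At that point $\LL$ agrees with $\cL$ on functions of $(x,t)$ alone, and also on functions of $(x',t)$ alone. All computations below are made at that point.

\emph{Step 1: $\LL E\geq-C$.} The matrices $R$ and $R'$ are bounded by Lemma \ref{lem:C2}. By \eqref{eq:key} and the product rule,
\begin{align*}
\LL\tr(HH'^{-1})&=\sum_{r}\tr\bigl(X_{r}^{T}HX_{r}H'^{-1}+HX_{r}'H'^{-1}X_{r}'^{T}-2X_{r}^{T}HX_{r}'H'^{-1}\bigr)+O(1)\\
&=\sum_{r}\bigl|H^{1/2}(X_{r}-X_{r}')H'^{-1/2}\bigr|^{2}+O(1).
\end{align*}
The same computation applies with $x$ and $x'$ interchanged.

\emph{Step 2: $\LL G\leq CG-E/C$.} By \eqref{eq:Lxy} and the product rule,
\begin{align*}
\LL G={}&-(y-y')\cdot\bigl(\nabla g(y)-\nabla g(y')\bigr)-(x-x')\cdot\bigl(\nabla f(x)-\nabla f(x')\bigr)\\
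&+2\sum_{r}(v_{r}-v_{r}')\cdot(Hv_{r}-H'v_{r}').
\end{align*}
The first line is at most $CG$. The second line equals
\[
2\sum_{r}(1-\kappa_{r}^{-1})(1-\kappa_{r})=-2\sum_{r}\frac{(\kappa_{r}-1)^{2}}{\kappa_{r}}\leq-\frac EC.
\]

\emph{Step 3: The maximum principle.} The function $\Psi:=E^{2}-AG$ is invariant under simultaneous integer translations of $x$ and $x'$, and it is negative when $|x-x'|$ is large. So it attains its maximum. Since $H(\cdot,0)$ is Lipschitz, we have $E^{2}\leq CE\leq CG$ at $t=0$. Thus $\Psi\leq0$ at $t=0$ when $A$ is large. Suppose that the maximum is positive. At a maximum point we then have $t>0$, $E>0$ and $AG<E^{2}\leq CE$. Taking this as the fixed point, and using $\LL(E^{2})\geq2E\,\LL E$, we get
\[
0\geq\LL\Psi\geq-CE-CAG+\frac ACE\geq\Bigl(\frac AC-C'\Bigr)E,
\]
where $C$ and $C'$ do not depend on $A$. This is impossible when $A>CC'$.
\end{proof}

\subsection{Conclusion of the proof of Proposition \ref{prop:pde}}

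\subsubsection{Higher order estimates}

By Lemma \ref{lem:C2} and the equation, $|\dot u|\leq C$. So $w=u_{t}-u_{t'}$ satisfies $|w|\leq C|t-t'|$. By Lemma \ref{lem:holder}, $\nabla^{2}w$ differs from its second difference quotients of step $\eta$ by at most $C\eta^{1/2}$. Hence $|\nabla^{2}w|\leq C(|t-t'|\eta^{-2}+\eta^{1/2})$, and the choice $\eta=|t-t'|^{2/5}$ gives $|\nabla^{2}w|\leq C|t-t'|^{1/5}$. By periodicity the same bound holds for $\nabla w$. Consequently, with $\beta=\min\{\alpha,2/5\}$, the coefficients of $\cL$ are bounded in the norm $|\cdot|_{\beta}$.

Apply (P2) to $\cL\nabla u=\nabla g(y)-\nabla f(x)$. This gives $|\nabla u|_{2+\beta}\leq C$. In particular $|\nabla H|_{\beta}\leq C$, and $y$ is uniformly Lipschitz in $(x,t)$. Since $f,g\in C^{2,\alpha}$, the right-hand side of \eqref{eq:LH} is now bounded in $|\cdot|_{\beta}$. A second application of (P2), using $u_{0}\in C^{4,\alpha}$, yields
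\begin{equation}\label{eq:schauder}
|\nabla u|_{2+\beta}+|\nabla^{2}u|_{2+\beta}\leq C.
\end{equation}

\subsubsection{Long-time existence}

For smooth data, (P1) gives a smooth solution on a maximal interval $[0,t_{\max})$. Applying (P2) to further derivatives of the equation bounds every derivative of $u$ on this interval, with constants that now depend on higher norms of $f,g,u_{0}$. If $t_{\max}$ were finite, $u_{t}$ would converge in $C^{\infty}$ as $t\to t_{\max}$. The limit would be strictly quasi-convex by Lemma \ref{lem:C2}, and (P1) would extend the solution. Hence $t_{\max}=\infty$.

For general data, mollify $f$, $g$ and $u_{0}$. This does not increase their norms and preserves the lower bound on $I+\nabla^{2}u_{0}$. The corresponding solutions therefore satisfy $|\dot u|\leq C$, Lemma \ref{lem:C2} and \eqref{eq:schauder} with uniform constants. By the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly, together with the derivatives controlled by \eqref{eq:schauder}, to a solution of \eqref{eq:pde} with the same bounds. Thus $u_{t}\in\cH_{M}$ for all $t$, and $\nabla\dot u$ and $\nabla^{2}\dot u$ are bounded and continuous. The same is then true of
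\[
\ddot u=H^{ij}\partial_{i}\partial_{j}\dot u-\nabla g(y)\cdot\nabla\dot u.
\]

\subsubsection{Uniqueness}

Let $u$ and $\tilde u$ be solutions with the same initial value, and let $\epsilon>0$. Suppose that $u-\tilde u-\epsilon t$ attains its maximum over $T^{n}\times[0,t_{0}]$ at a positive time. At that point $\nabla u=\nabla\tilde u$ and $\nabla^{2}u\leq\nabla^{2}\tilde u$, so that $\epsilon\leq\partial_{t}(u-\tilde u)=D(u)-D(\tilde u)\leq0$, a contradiction. Hence $u\leq\tilde u+\epsilon t$ for every $\epsilon>0$, and by symmetry $u=\tilde u$.\qed

\end{document}
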